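\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R^n}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\dot{\mathcal E}}
\newcommand{\A}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rc}{cap}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Generalized condensers for Riesz kernels of arbitrary order]{Minimum weak energy problems for generalized condensers and Riesz kernels of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

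\begin{abstract}
Fuglede and Zorii solved the minimum weak $\alpha$-Riesz energy problem for a condenser with touching plates in $\R$, assuming that $\alpha\le2$, that the negative plate is closed and not $\alpha$-thin at infinity, and that the competing measures are limits of measures of finite standard energy. We remove all these assumptions. For every $\alpha\in(0,n)$ and any two disjoint Borel plates with quasiclosed union we obtain a necessary and sufficient condition for solvability. It is expressed through the capacity of one plate relative to the other and the ratio of the two charges of the condenser measure. When that capacity is finite, the criterion covers unequal charges, external fields and constraints. In place of balayage and Green kernels, which are not available for $\alpha>2$, we use a completeness theorem for a cone of signed measures. We also show that the weak and the Deny--Schwartz energies are finite for the same measures, and that the admissible measures of finite standard energy are dense among those of finite weak energy. This answers a question of Fuglede and Zorii and a question of Zorii.
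\end{abstract}
\maketitle

\section{Introduction}

Let $A_1$ and $A_2$ be disjoint Borel sets in $\R$, $n\ge2$, whose closures may meet, and let $\kappa_\alpha$ be the Riesz kernel of order $\alpha\in(0,n)$. We consider the problem of minimizing the \emph{weak energy}
\[\int(\kappa_{\alpha/2}\mu)^2\,dx\]
over the signed measures $\mu$ whose positive and negative parts are carried by $A_1$ and $A_2$ and have prescribed masses $a_1$ and $a_2$. This energy was introduced by Fuglede and Zorii \cite{FZ1}. Their main theorem \cite[Section~6.3]{FZ1} concerns the case where $n\ge3$, $\alpha\le2$, $a_1=a_2=1$, $A_2$ is the complement of a domain $D$ and is not $\alpha$-thin at infinity, and $A_1$ is relatively closed in $D$. Only limits of admissible measures of finite standard energy are allowed to compete. The theorem says that a minimizer exists if and only if a bounded condenser measure exists, and if and only if the $\alpha$-Green capacity $c_g(A_1)$ is finite.

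External fields and constraints were added in \cite{FZ2,Z3}, again for $\alpha\le2$ and by reduction to a problem for the Green kernel. Criteria that allow $A_2$ to be thin at infinity were known for closed plates at positive distance from each other. They are due to Zorii: see \cite{Z1} for Riesz kernels, and \cite{Z2} for perfect kernels and unequal charges. As is explained in \cite[Section~1]{Z3}, that approach breaks down when the plates touch.

In Theorem~\ref{main} below we solve the problem for \emph{all} $\alpha\in(0,n)$, with no assumption at infinity, and over \emph{all} measures of finite weak energy with the given charges. We require only that $A_1\cup A_2$ be closed, or merely quasiclosed. Number the plates so that $A_1$ has the smaller Riesz capacity $c(\cdot)$. For $a_1=a_2$, a minimizer then exists if and only if
\begin{equation}\label{crit}
\rc\A<\infty,\quad\text{and either \ }c(A_2)<\infty\text{ \ or \ }a_2\le q(\A)\,a_1.
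\end{equation}
Here $\rc\A$ is the capacity of $A_1$ relative to $A_2$, which reduces to $c_g(A_1)$ in the setting of \cite{FZ1}, and $q(\A)$ is the ratio of the negative to the positive charge of the condenser measure. The same criterion holds for arbitrary $a_1,a_2$ if $\alpha\le2$ or $\rc\A<\infty$.

If $A_2$ is not thin at infinity, then $q(\A)\ge1$. Thus the equivalence found in \cite{FZ1} persists for $2<\alpha<n$, where the maximum principle fails, provided the condenser measure is understood as in Definition~\ref{def-cm}. For $\alpha\le2$ we determine exactly when $q(\A)=1$ (Theorem~\ref{main2}). For $\alpha>2$ a new phenomenon occurs: even when $\rc\A<\infty$, solvability can be switched on or off by changing a compact part of $A_2$ (Example~\ref{ex1}). For every $\alpha$ the minimizer may have infinite standard energy (Example~\ref{ex3}).

Two questions are answered on the way. In \cite[Section~7]{FZ1} it is asked whether a measure can have finite Deny--Schwartz energy and infinite weak energy. By Theorem~\ref{DS} it cannot. In \cite[Section~3]{Z3} it is asked whether the admissible measures of finite standard energy are dense among those of finite weak energy. By Theorem~\ref{dense} they are.

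The main step is Theorem~\ref{complete}: if $\rc\A<\infty$, then the signed measures of finite weak energy associated with the condenser form a complete cone, and no charge is annihilated in the limit where the plates touch. Its proof uses tools from the theory of Sobolev spaces, namely the smooth truncation of potentials due to Maz'ya, Adams and Dahlberg, and an argument in the manner of Hedberg \cite{H} and Brezis and Browder \cite{BB}. The passage from completeness to a threshold for $a_2$ follows the scheme used in \cite{Z2} for separated plates.

\section{Preliminaries}\label{prel}

Fix $n\ge2$ and $\alpha\in(0,n)$, and put $s:=\alpha/2$. We normalize $\kappa_\beta(x)=C_{n,\beta}|x|^{\beta-n}$ so that convolution with $\kappa_\beta$ is $(-\Delta)^{-\beta/2}$, and we write $\kappa:=\kappa_\alpha=\kappa_s*\kappa_s$ and $\kappa_\beta\mu:=\kappa_\beta*\mu$. Fix $\chi\in C_0^\infty=C_0^\infty(\R)$ with $0\le\chi\le1$, $\chi(x)=1$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge2$. Put $\chi_j(x):=\chi(x/j)$.

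Recall that $\kappa_\beta|\mu|\not\equiv\infty$ if and only if $\int(1+|x|)^{\beta-n}\,d|\mu|<\infty$. Let $\mathfrak M$ consist of the real Radon measures with $\kappa|\mu|\not\equiv\infty$; this is the standing convention of \cite{FZ1}. The measures of finite \emph{standard} and finite \emph{weak} energy form the spaces
\[\E:=\Bigl\{\mu\in\mathfrak M:\ \int\kappa|\mu|\,d|\mu|<\infty\Bigr\},\qquad
\W:=\bigl\{\mu\in\mathfrak M:\ \|\mu\|:=\|\kappa_s\mu\|_{L^2}<\infty\bigr\}.\]
By Fubini's theorem $\E\subset\W$, and $\|\mu\|^2=\int\kappa\mu\,d\mu$ for $\mu\in\E$. Let $\mathcal P(Q)$ be the set of probability measures in $\E$ with compact support in $Q$.

We denote by $c(\cdot)$ the outer $\alpha$-Riesz capacity. Sets of capacity zero are \emph{polar}, and `q.e.' means `off a polar set'. A function is \emph{quasicontinuous}, resp.\ \emph{quasi-l.s.c.}, if there are open sets $O$ of arbitrarily small capacity such that its restriction to $O^c$ is continuous, resp.\ lower semicontinuous. A set $Q$ is \emph{quasiclosed} if $1_{Q^c}$ is quasi-l.s.c.\ (cf.\ \cite{F}). This property is preserved under finite intersections and under changes by polar sets.

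Let $H:=\{\kappa_sf:\ f\in L^2\}$, with the norm $\|\kappa_sf\|:=\|f\|_{L^2}$. This is the homogeneous Sobolev space of order $s$. We use the following standard facts (see \cite[Chapters~I--III]{L} and \cite[Chapters~1, 2, 6]{AH}).

\begin{itemize}
\item[(P1)] The capacity is countably subadditive, and
$c(Q)=\inf\{\|f\|_{L^2}^2:\ f\ge0,\ \kappa_sf\ge1\text{ on }Q\}$.
In particular $c(\{|u|\ge t\})\le t^{-2}\|u\|^2$ for $u\in H$. For Borel $Q$ we have $1/c(Q)=\inf_{\nu\in\mathcal P(Q)}\|\nu\|^2$. Measures in $\E$ do not charge polar sets, and $\kappa|\mu|<\infty$ q.e.\ for $\mu\in\mathfrak M$.
\item[(P2)] A bounded Borel set $Q$ has an equilibrium measure $\gamma_Q\in\E$. It is positive, has mass $c(Q)$, and is supported by $\overline Q$. Its potential is ${}\ge1$ q.e.\ on $Q$, ${}\le1$ on the support of $\gamma_Q$, and ${}\le M_\alpha$ everywhere. Here $M_\alpha:=1$ if $\alpha\le2$, and $M_\alpha:=2^{n-\alpha}$ otherwise.
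\item[(P3)] Each $u\in H$ is defined q.e.\ and quasicontinuous. Quasicontinuous functions that agree a.e.\ agree q.e., and we identify them. A convergent sequence in $H$ has a subsequence converging q.e.\ to the same limit.
\item[(P4)] $H$ is continuously imbedded in $L^{2n/(n-\alpha)}$, and $C_0^\infty$ is dense in $H$. Mollifications of $u\in H$ have norm ${}\le\|u\|$ and converge to $u$. Multiplication by $\varphi\in C_0^\infty$ is a bounded operator on $H$, whose norm does not change when $\varphi$ is translated or dilated.
\end{itemize}

By (P3) and (P4), \emph{if a bounded sequence in $H$ converges a.e.\ to a quasicontinuous function $u$, then $u\in H$ and the convergence is weak in $H$}. This will be used without further mention.

For $\mu\in\W$ we have $\kappa\mu=\kappa_s(\kappa_s\mu)$ wherever $\kappa|\mu|<\infty$. Hence $\mu\mapsto\kappa\mu$ is an isometry of $\W$ into $H$. We use $\langle\cdot,\cdot\rangle$ for both inner products, and put $\langle\mu,u\rangle:=\langle\kappa\mu,u\rangle$. Fubini's theorem gives
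\begin{equation}\label{easy}
\langle\mu,u\rangle=\int u\,d\mu\quad\text{if \ }\mu\in\E,\ u\in H,\text{ \ or if \ }\mu\in\W,\ u\in C_0^\infty.
\end{equation}
In the second case it applies because $u=\kappa_s\psi$ with $\psi=O((1+|x|)^{-n-s})$, so that $\kappa_s|\psi|=O((1+|x|)^{s-n})$. In particular, $\|\mu\|=0$ only for $\mu=0$.

Two further standard facts hold for $\alpha\le2$. They are needed only in Theorem~\ref{main2}.

\begin{itemize}
\item[(P5)] If $\Lambda:\mathbb R\to\mathbb R$ is nondecreasing and $1$-Lipschitz with $\Lambda(0)=0$, then for $u\in H$ we have $\Lambda(u)\in H$ and $\|\Lambda(u)\|^2\le\langle u,\Lambda(u)\rangle$, whence $\|\Lambda(u)\|\le\|u\|$. Indeed, $\|u\|^2$ is a multiple of $\int|\nabla u|^2\,dx$ or of $\iint|u(x)-u(y)|^2|x-y|^{-n-\alpha}\,dx\,dy$.
\item[(P6)] The potential $\kappa\gamma_K$ increases with the compact set $K$. If $\gamma\in\mathfrak M$ is positive, then $\min(1,\kappa\gamma)$ is the potential of a positive measure \cite[Chapter~I]{L}.
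\end{itemize}

\section{Smooth truncation and thinness at infinity}

Fix $T\in C^\infty[0,\infty)$ with $0\le T'\le1$, $T(r)=r$ for $r\le1/2$, and $T(r)=1$ for $2\le r\le\infty$. Note that $T(4r)\ge\min(r,1)$.

\begin{lemma}[{\rm see \cite{D}, \cite[Theorem~3.3.3]{AH}}]\label{trunc}
There is a constant $C$ such that $T(\kappa_sf)\in H$ and $\|T(\kappa_sf)\|\le C\|f\|_{L^2}$ for every nonnegative $f\in L^2$.
\end{lemma}

\begin{proof}
Let $J$ be the Bessel kernel of order $s$. The theorem quoted from \cite{AH} applies to any smooth $T$ with $\sup_{r>0}|r^{i-1}T^{(i)}(r)|<\infty$ for all $i\ge0$. It gives $\|T(J*f)\|_{H^s}\le C\|f\|_{L^2}$ for $f\ge0$, where the inhomogeneous norm $\|\cdot\|_{H^s}$ majorizes that of $H$. By dilation, $\|T(J_\varepsilon*f)\|\le C\|f\|_{L^2}$ for $J_\varepsilon(x):=\varepsilon^{n-s}J(\varepsilon x)$. It remains to note that $J_\varepsilon\uparrow\kappa_s$ as $\varepsilon\downarrow0$.
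\end{proof}

Part (c) of the next lemma is a variant of Hedberg's one-sided approximation (see \cite{H} and \cite[Section~3.4]{AH}).

\begin{lemma}\label{cut}
{\rm(a)} If $c(Q)<\delta<\infty$, there is $e\in H$ with $0\le e\le1$, $e=1$ on $Q$, and $\|e\|^2\le4C^2\delta$.

{\rm(b)} For $u\in H$ and $b\ge0$ there is $z\in H$ with $\min(u,b)\le z\le b$.

{\rm(c)} For $u\in H$ there are bounded functions $u_j\in H$ of compact support, lying between $0$ and $u$, such that $u_j\to u$ q.e.\ and weakly in $H$.
\end{lemma}

\begin{proof}
For (a) take $e:=T(2\kappa_sf)$ with $f$ as in (P1). Now let $u=\kappa_sf=v_+-v_-$, where $v_\pm:=\kappa_sf^\pm$. For (b) take $z:=bT(4v_+/b)$ if $b>0$, and $z:=0$ if $b=0$. For (c) take
\[u_j:=j\chi_j\bigl[T(v_+/j)-T(v_-/j)\bigr].\]
This sequence is bounded in $H$ by Lemma~\ref{trunc} and (P4). It lies between $0$ and $u$ because $0\le T'\le1$. At any point where $v_\pm$ are finite, $u_j=u$ for large $j$.
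\end{proof}

Put $R_k:=\{2^k\le|x|<2^{k+1}\}$. A Borel set $Q$ is \emph{thin at infinity} if
\begin{equation}\label{wiener}\sum_{k\ge0}2^{k(\alpha-n)}c(Q\cap R_k)<\infty.\end{equation}
For closed sets and $\alpha\le2$ this is the notion used in \cite[Section~3]{FZ1}. Every set of finite capacity is thin at infinity. For $\alpha\le2$ the following lemma is due to Zorii \cite{Z4}, who derived it from the theory of balayage.

\begin{lemma}\label{mass}
Let $\mu,\nu\in\mathfrak M$ be positive, and let $\kappa\mu\le\kappa\nu$ q.e.\ on a Borel set $Q$ that is not thin at infinity. Then $\mu(\R)\le\nu(\R)$.
\end{lemma}

\begin{proof}
Suppose $\nu(\R)<\mu(\R)$. By Fatou's lemma and dominated convergence, respectively,
\[\liminf_{x\to\infty}\frac{\kappa\mu(x)}{\kappa(x)}\ge\mu(\R),\qquad
\lim_{x\to\infty}\int_{|y-x|\ge|x|/2}\frac{\kappa(x-y)}{\kappa(x)}\,d\nu(y)=\nu(\R).\]
Let $\nu_k$ be the restriction of $\nu$ to $R_{k-1}\cup R_k\cup R_{k+1}$. It follows that, for some $\delta>0$ and all large $k$, $\kappa\nu_k\ge\delta2^{k(\alpha-n)}$ q.e.\ on $Q\cap R_k$. Integrating against $\gamma_K$ for compact $K\subset Q\cap R_k$, we get
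$\delta2^{k(\alpha-n)}c(Q\cap R_k)\le M_\alpha\nu_k(\R)$.
Summation yields (\ref{wiener}), a contradiction.
\end{proof}

\section{Measures of finite weak $\alpha$-Riesz energy}

Let $S_\alpha^*$ be the space of real tempered distributions of finite Deny--Schwartz energy, i.e.\ with Fourier transform in $L^2(|\xi|^{-\alpha}d\xi)$. By Plancherel's theorem it is the dual of $H$. Thus a Radon measure $\mu$ belongs to $S_\alpha^*$ exactly when there is $U\in H$ with
\begin{equation}\label{dual}\int\varphi\,d\mu=\langle U,\varphi\rangle\quad\text{for all \ }\varphi\in C_0^\infty.\end{equation}
By (\ref{easy}), $\W\subset S_\alpha^*$. The converse was proved in \cite[Section~4]{FZ1} for measures of compact support.

\begin{theorem}\label{DS}
Let a real Radon measure $\mu$ satisfy {\rm(\ref{dual})} with $U=\kappa_sf$, $f\in L^2$.

{\rm(a)} If $\kappa_s|\mu|\not\equiv\infty$, then $\kappa_s\mu=f$ a.e.

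{\rm(b)} If $\mu^+$ or $\mu^-$ belongs to $\mathfrak M$, then $\mu\in\W$ and $\kappa\mu=U$.

In particular, $\W=\mathfrak M\cap S_\alpha^*$.
\end{theorem}

\begin{proof}
(a) For $\psi\in C_0^\infty$ the function $u:=\kappa_s\psi$ is smooth and $O((1+|x|)^{s-n})$, hence $|\mu|$-integrable. The test functions $\chi_ju$ converge to $u$ weakly in $H$. Therefore
\[\int\psi\,\kappa_s\mu\,dx=\int u\,d\mu=\lim_j\int\chi_ju\,d\mu=\langle U,u\rangle=\int\psi f\,dx.\]

(b) Take $0\le\psi\in C_0^\infty$, $\psi\ne0$. Then $v:=\kappa\psi\in H$ is smooth and comparable to $(1+|x|)^{\alpha-n}$. The integrals $\int\chi_jv\,d\mu=\langle U,\chi_jv\rangle$ are bounded. As $v$ is integrable with respect to one of $\mu^\pm$, Fatou's lemma shows that it is integrable with respect to the other. Thus $\mu\in\mathfrak M$, and (a) applies.
\end{proof}

We next extend (\ref{easy}). For inhomogeneous Sobolev spaces of integer order, the two assertions below go back to Grun-Rehomme \cite{GR} and to Brezis and Browder \cite{BB}, respectively. See \cite{G} for related results of fractional order.

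\begin{theorem}\label{pair}
Let $\mu\in\W$. Then $|\mu|$ does not charge polar sets. If $u\in H$ and
\begin{equation}\label{oneside}\int u^-\,d\mu^++\int u^+\,d\mu^-<\infty,\end{equation}
then $u\in L^1(|\mu|)$ and $\int u\,d\mu=\langle\mu,u\rangle$.
\end{theorem}

\begin{proof}
Let $K$ be compact and polar. Apply Lemma~\ref{cut}(a) to open neighborhoods of $K$ of small capacity, and mollify. This gives smooth $e_j\in H$ with $0\le e_j\le1$, $e_j=1$ on $K$, and $\|e_j\|\to0$. Given an open $O\supset K$, choose $\varphi\in C_0^\infty(O)$ with $0\le\varphi\le1$ and $\varphi=1$ on $K$. By (\ref{easy}) and (P4), $\int\varphi e_j\,d\mu\to0$, so $|\mu(K)|\le|\mu|(O\setminus K)$. Hence $\mu(K)=0$. The first assertion follows from the Hahn decomposition and inner regularity.

Suppose $u\in H$ is bounded and has compact support. A sequence of its mollifications converges to $u$ in $H$, and also boundedly q.e., hence $|\mu|$-a.e. So $\int u\,d\mu=\langle\mu,u\rangle$ by (\ref{easy}).

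For general $u$ take $u_j$ from Lemma~\ref{cut}(c), and let $\epsilon:=d\mu/d|\mu|=\pm1$. We have $0\le(\epsilon u_j)^\pm\le(\epsilon u)^\pm$, with convergence $|\mu|$-a.e. By Fatou's lemma,
\[\int(\epsilon u_j)^\pm\,d|\mu|\to\int(\epsilon u)^\pm\,d|\mu|.\]
For the lower sign the limit is finite by (\ref{oneside}). The difference of the two left-hand sides is $\langle\mu,u_j\rangle$, which tends to $\langle\mu,u\rangle$. This proves the second assertion.
\end{proof}

\begin{theorem}\label{fatou}
If $\mu_j\to\mu$ in $\W$ and $h:\R\to[0,\infty]$ is Borel and quasi-l.s.c., then
\[\int h\,d\mu^\pm\le\liminf_j\int h\,d\mu_j^\pm.\]
\end{theorem}

\begin{proof}
It suffices to treat the upper sign. Denote the right-hand side by $L$. Let $O$ be an open set of finite capacity such that $h|_{O^c}$ is l.s.c., and take $e$ from Lemma~\ref{cut}(a) for $Q=O$. The function $h_O$, equal to $h$ on $O^c$ and to $+\infty$ on $O$, is l.s.c.\ on $\R$.

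Let $\varphi\in C_0^\infty$ and $0\le\varphi\le h_O$. Then $\varphi(1-e)\in H$ is bounded, has compact support, and lies between $0$ and $h$. By Theorem~\ref{pair},
\[\int\varphi(1-e)\,d\mu=\lim_j\int\varphi(1-e)\,d\mu_j\le L.\]
The supremum of the left-hand side over these $\varphi$ is the integral of $h_O$ with respect to the positive part of the Radon measure $(1-e)\mu$. Hence $\int h(1-e)\,d\mu^+\le L$.

Now let $c(O)\to0$. By Lemma~\ref{cut}(a) and (P3) we may arrange that $e\to0$ q.e.\ along a sequence, hence $\mu^+$-a.e. Fatou's lemma completes the proof.
\end{proof}

\section{A relation between weak energy and relative capacity}

\begin{definition}
A \emph{condenser} is a pair $\A=(A_1,A_2)$ of disjoint nonpolar Borel sets. We speak of a \emph{generalized condenser} if, in addition, $A_1\cup A_2$ is quasiclosed. The \emph{relative capacity} of $\A$ is
\begin{equation}\label{defcap}
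\rc\A:=\inf\bigl\{\|u\|^2:\ u\in H,\ u\ge1\text{ q.e.\ on }A_1,\ u\le0\text{ q.e.\ on }A_2\bigr\},
\end{equation}
where $\inf\varnothing=\infty$. By (P1), $\rc\A\ge c(A_1)>0$.
\end{definition}

The condensers of \cite{FZ1} are generalized condensers in this sense, since for them $A_1\cup A_2$ is closed.

Let $\W(\A)$ be the convex cone of all $\mu\in\W$ with $\mu^+$ carried by $A_1$ and $\mu^-$ by $A_2$. The masses $m_1(\mu):=\mu^+(\R)$ and $m_2(\mu):=\mu^-(\R)$ are additive on this cone. For $\ba=(a_1,a_2)\in(0,\infty)^2$ put
\[\W(\A,\ba):=\{\mu\in\W(\A):\ m_i(\mu)=a_i,\ i=1,2\},\qquad w(\A,\ba):=\inf_{\mu\in\W(\A,\ba)}\|\mu\|^2,\]
and let $\one:=(1,1)$.

Suppose that $u\in H$ and $b_1,b_2\in\mathbb R$ satisfy
\begin{equation}\label{obst}u\ge b_1\text{ \ q.e.\ on }A_1,\qquad u\le b_2\text{ \ q.e.\ on }A_2.\end{equation}
Let $\mu\in\W(\A)$, and assume that either $\mu$ is bounded or $(b_1,b_2)=(1,0)$. Then (\ref{oneside}) holds, and Theorem~\ref{pair} gives
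\begin{equation}\label{key}
\langle\mu,u\rangle=b_1m_1(\mu)-b_2m_2(\mu)+\int(u-b_1)^+\,d\mu^++\int(b_2-u)^+\,d\mu^-,
\end{equation}
all terms being finite (with $0\cdot\infty=0$). In particular, if $\rc\A<\infty$, then
\begin{equation}\label{massbd}m_1(\mu)\le(\rc\A)^{1/2}\|\mu\|\quad\text{for all \ }\mu\in\W(\A).\end{equation}

For arbitrary $u\in H$ let $b_1(u)\in[-\infty,\infty)$ and $b_2(u)\in(-\infty,\infty]$ be the best constants in (\ref{obst}). Since $\mathcal P(Q)\ne\varnothing$ for every nonpolar Borel set $Q$, (\ref{easy}) gives
\begin{equation}\label{bb}
b_1(u)=\inf_{\nu\in\mathcal P(A_1)}\langle\nu,u\rangle,\qquad b_2(u)=\sup_{\nu\in\mathcal P(A_2)}\langle\nu,u\rangle.
\end{equation}

\begin{theorem}\label{dense}
For any condenser $\A$ and any $\ba$, the measures $a_1\nu_1-a_2\nu_2$ with $\nu_i\in\mathcal P(A_i)$ are dense in $\W(\A,\ba)$. Moreover,
\begin{equation}\label{supp}\inf_{\mu\in\W(\A,\ba)}\langle\mu,u\rangle=a_1b_1(u)-a_2b_2(u)\quad\text{for all \ }u\in H.\end{equation}
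\end{theorem}

\begin{proof}
By (\ref{bb}), the right-hand side of (\ref{supp}) is the infimum of $\langle\mu,u\rangle$ over the smaller class. If it is $-\infty$, (\ref{supp}) follows. Otherwise both $b_i(u)$ are finite, and (\ref{supp}) follows from (\ref{key}). Thus every continuous linear functional on $H$ has the same infimum on the images of the two convex classes. By the Hahn--Banach theorem these images have the same closure.
\end{proof}

By interchanging the plates if necessary, we can always achieve that
\begin{equation}\label{label}c(A_1)<\infty\quad\text{or}\quad c(A_2)=\infty.\end{equation}

\begin{lemma}\label{sep}
For a condenser satisfying {\rm(\ref{label})} the following are equivalent: {\rm(1)} $\rc\A<\infty$; {\rm(2)} $b_1(u)>b_2(u)$ for some $u\in H$; {\rm(3)} $w(\A,\one)>0$.
\end{lemma}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by (\ref{supp}). Assume (3), and let $u$ be the element of least norm in the closure of $\{\kappa\mu:\mu\in\W(\A,\one)\}$. Then $\langle\mu,u\rangle\ge\|u\|^2>0$ on $\W(\A,\one)$. By (\ref{supp}), the numbers $b_i:=b_i(u)$ are finite and $b_1>b_2$.

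If $b_2\ge0$, take $z$ from Lemma~\ref{cut}(b) with $b=b_2$. If $b_2<0$, then $c(A_2)<\infty$ by (P1), so $c(A_1\cup A_2)<\infty$ by (\ref{label}). In that case take $z:=b_2e$, where $e\in H$ equals $1$ on $A_1\cup A_2$. In both cases $(u-z)/(b_1-b_2)$ is admissible in (\ref{defcap}).
\end{proof}

For separated plates and measures of uniformly bounded mass, the next theorem has a counterpart in \cite[Theorem~1]{Z1}.

\begin{theorem}\label{complete}
Let $\A$ be a generalized condenser with $\rc\A<\infty$. Then the cone $\W(\A)$ is complete. On this cone $m_1$ is finite and continuous, and $m_2$ is lower semicontinuous. If $c(A_2)<\infty$, then $m_2$ is finite and continuous as well.
\end{theorem}

\begin{proof}
Fix $u$ admissible in (\ref{defcap}). Up to polar sets, $A_1$ and $A_2$ are the intersections of $A_1\cup A_2$ with $\{u\ge1\}$ and $\{u\le0\}$. Hence each plate is quasiclosed.

Let $\{\mu_j\}$ be a Cauchy sequence in $\W(\A)$, and let $U:=\lim\kappa\mu_j\in H$. By (\ref{massbd}) the masses of $\mu_j^+$ are bounded. By (\ref{easy}) the integrals $\int\varphi\,d\mu_j^-$ are then bounded for each $\varphi\in C_0^\infty$. Along a subsequence, therefore, $\mu_j^\pm$ converge vaguely to positive measures $\nu_\pm$, and $\nu_+$ is bounded. The measure $\mu:=\nu_+-\nu_-$ satisfies (\ref{dual}), and $\mu^+\le\nu_+$. By Theorem~\ref{DS}(b), $\mu\in\W$ and $\kappa\mu=U$, that is, $\|\mu_j-\mu\|\to0$. Theorem~\ref{fatou} with $h=1_{A_i^c}$ shows that $\mu\in\W(\A)$.

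Theorem~\ref{fatou} also shows that $m_1$ and $m_2$ are lower semicontinuous. By (\ref{key}),
\[m_1(\mu)=\langle\mu,u\rangle-\int(u-1)^+\,d\mu^+-\int u^-\,d\mu^-\quad\text{on \ }\W(\A).\]
The right-hand side is upper semicontinuous, again by Theorem~\ref{fatou}. So $m_1$ is continuous.

Finally, let $c(A_2)<\infty$. As $c(A_1)\le\rc\A$, there is $e\in H$ equal to $1$ on $A_1\cup A_2$. The function $e-u$ shows that $\rc(A_2,A_1)<\infty$, so the plates may be interchanged in what has been proved.
\end{proof}

\begin{lemma}\label{green}
Let $n\ge3$ and $\alpha\le2$. Let $A_2$ be the complement of a domain $D$ with $\alpha$-Green kernel $g$, and let $A_1$ be relatively closed in $D$. Then $\rc\A=c_g(A_1)$.
\end{lemma}

\begin{proof}
By \cite[Section~3]{FZ1}, a positive measure $\nu$ with compact support in $D$ has finite Green energy exactly when $\nu\in\E$. That energy is then the minimum of $\|\nu-\sigma\|^2$ over the positive $\sigma\in\E$ carried by $A_2$. Hence $1/c_g(A_1)$ is the infimum of $\|\mu\|^2$ over the convex set of all such $\mu=\nu-\sigma$ with $\nu\in\mathcal P(A_1)$. By (\ref{massbd}), $c_g(A_1)\le\rc\A$.

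Conversely, let $c_g(A_1)<\infty$, and let $u$ be the element of least norm in the closure of the set of these $\kappa\mu$. Then $\langle\nu-\sigma,u\rangle\ge\|u\|^2=1/c_g(A_1)$. Taking $\sigma=0$ gives $b_1(u)\ge\|u\|^2$, and taking large multiples of $\sigma$ gives $b_2(u)\le0$. Thus $\rc\A\le\|u\|^{-2}=c_g(A_1)$.
\end{proof}

\section{Applications to generalized condensers}

\subsection{The problem and the condenser measure}
From now on $\A$ is a generalized condenser.

\begin{problem}\label{pr}
Given $\ba$, is there $\lambda\in\W(\A,\ba)$ with $\|\lambda\|^2=w(\A,\ba)$?
\end{problem}

By convexity there is at most one solution. By Theorem~\ref{dense}, the class $\dot{\mathcal E}^\circ_\alpha(\A,\one;\R)$ used in \cite{FZ1}, namely the closure of $\E\cap\W(\A,\one)$ in $\W(\A,\one)$, is all of $\W(\A,\one)$. So Problem~\ref{pr} contains the problem studied there.

\begin{definition}\label{def-cm}
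A \emph{condenser measure} is a measure $\theta\in\W(\A)$ such that
\begin{align}
&\kappa\theta\ge1\text{ \ q.e.\ on }A_1,&&\kappa\theta=1\quad\theta^+\text{-a.e.},\label{cm1}\\
&\kappa\theta\le0\text{ \ q.e.\ on }A_2,&&\kappa\theta=0\quad\theta^-\text{-a.e.}\label{cm2}
\end{align}
\end{definition}

Inequalities appear here for the same reason as in (P2). For $\alpha\le2$ the definition is equivalent to that of a bounded condenser measure in \cite{FZ1}; see Theorem~\ref{main2}(a).

\subsection{Auxiliary results}

\begin{lemma}\label{frost}
A measure $\lambda\in\W(\A,\ba)$ solves Problem~{\rm\ref{pr}} if and only if there are $b_1,b_2\in\mathbb R$ such that $u=\kappa\lambda$ satisfies {\rm(\ref{obst})}, $u=b_1$ $\lambda^+$-a.e., and $u=b_2$ $\lambda^-$-a.e. In that case $\|\lambda\|^2=a_1b_1-a_2b_2$.
\end{lemma}

\begin{proof}
By convexity, $\lambda$ is a solution if and only if $\langle\mu,\lambda\rangle\ge\|\lambda\|^2$ for all $\mu\in\W(\A,\ba)$. By (\ref{supp}) this means that $a_1b_1(u)-a_2b_2(u)=\|\lambda\|^2$. If so, the two integrals in (\ref{key}) vanish for $\mu=\lambda$ and $b_i=b_i(u)$. Conversely, the stated conditions and (\ref{key}) give $\langle\mu,\lambda\rangle\ge a_1b_1-a_2b_2=\|\lambda\|^2$.
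\end{proof}

Define the l.s.c.\ function
\[p:=\sup\{\kappa\gamma_K:\ K\subset A_2\text{ compact}\}\le M_\alpha.\]

\begin{lemma}\label{ground}
Let $\omega\in\W(\A)$ satisfy {\rm(\ref{cm2})} in place of $\theta$. Then
\[m_2(\omega)\le\int p\,d\omega^+\le M_\alpha m_1(\omega).\]
If $A_2$ is not thin at infinity, then also $m_2(\omega)\ge m_1(\omega)$.
\end{lemma}

\begin{proof}
Let $K\subset A_2$ be a compact set on which $\kappa\omega=0$ q.e. The function $\kappa\gamma_K$ is $O((1+|x|)^{\alpha-n})$, hence $|\omega|$-integrable, and $\int\kappa\gamma_K\,d\omega=\int\kappa\omega\,d\gamma_K=0$. Therefore
\begin{equation}\label{KK}
\omega^-(K)\le\int\kappa\gamma_K\,d\omega^-=\int\kappa\gamma_K\,d\omega^+\le\int p\,d\omega^+.
\end{equation}
By (\ref{cm2}) the supremum of $\omega^-(K)$ over these $K$ is $m_2(\omega)$. The last assertion follows from Lemma~\ref{mass}.
\end{proof}

The next result is stated so as to include external fields and constraints. Let $\Phi:\W(\A)\to(-\infty,\infty]$ be convex and lower semicontinuous, depend only on $\mu^+$, and be finite somewhere on $\W(\A,\ba)$. Put $G(\mu):=\|\mu\|^2+\Phi(\mu)$.

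\begin{theorem}\label{gauss}
Let $\rc\A<\infty$. Then $G$ has a unique minimizer $\omega$ on $\mathcal C:=\{\mu\in\W(\A):\ m_1(\mu)=a_1\}$. This $\omega$ is bounded and satisfies {\rm(\ref{cm2})}. The functional $G$ attains its infimum on $\W(\A,\ba)$ if and only if
\[c(A_2)<\infty\quad\text{or}\quad a_2\le m_2(\omega).\]
Every minimizing sequence in $\W(\A,\ba)$ converges in norm: to the minimizer if there is one, and to $\omega$ otherwise.
\end{theorem}

\begin{proof}
By Theorem~\ref{complete} we may regard $\W(\A)$ as a closed convex subset of $H$. So $\Phi$ has a continuous affine minorant, and $G$ is bounded below. Moreover,
\[G\Bigl(\frac{\mu+\nu}2\Bigr)+\frac14\|\mu-\nu\|^2\le\frac{G(\mu)+G(\nu)}2.\]
Hence $G$ has a unique minimizer on every closed convex subset of $\W(\A)$ on which $G\not\equiv\infty$, and all minimizing sequences converge to it. By Theorem~\ref{complete} this applies to $\mathcal C$ and to $\mathcal B:=\{\mu\in\mathcal C:\ m_2(\mu)\le a_2\}$. If $c(A_2)<\infty$, it also applies to $\W(\A,\ba)$.

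Let $\nu\in\mathcal P(A_2)$ and $t>0$. Then $\omega-t\nu\in\mathcal C$ has the same positive part as $\omega$, so $\langle\omega,\nu\rangle\le0$. By (\ref{bb}), $\kappa\omega\le0$ q.e.\ on $A_2$. Suppose that $\omega^-(\{\kappa\omega<0\})>0$. Since $\omega^-$ does not charge polar sets, there is a compact $K\subset A_2$ with $\omega^-(K)>0$ on which $\kappa\omega<0$ and $\kappa\omega^-$ is bounded. Then $\nu:=\omega^-|_K\in\E$ and $\langle\omega,\nu\rangle<0$. For small $t>0$ we get $\omega+t\nu\in\mathcal C$ and $G(\omega+t\nu)<G(\omega)$, which is impossible. Thus $\omega$ satisfies (\ref{cm2}), and it is bounded by Lemma~\ref{ground}.

It remains to treat the case $c(A_2)=\infty$. Choose $\tau_j\in\mathcal P(A_2)$ with $\|\tau_j\|\to0$. For $\mu\in\mathcal B$ the measures $\mu-(a_2-m_2(\mu))\tau_j$ belong to $\W(\A,\ba)$, and their $G$-values tend to $G(\mu)$. So $G$ has the same infimum on $\W(\A,\ba)$ as on $\mathcal B$. Let $\lambda$ be the minimizer on $\mathcal B$. All minimizing sequences in $\W(\A,\ba)$ converge to $\lambda$, and the infimum on $\W(\A,\ba)$ is attained exactly when $m_2(\lambda)=a_2$.

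If $m_2(\omega)\le a_2$, then $\lambda=\omega$, and the assertion follows. Let $m_2(\omega)>a_2$, so that $G(\omega)<G(\lambda)$. If we had $m_2(\lambda)<a_2$, then $(1-t)\lambda+t\omega$ would lie in $\mathcal B$ for small $t>0$ and have a smaller $G$-value than $\lambda$. Hence $m_2(\lambda)=a_2$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
Let $0<\alpha<n$, and let $\A$ be a generalized condenser, its plates being numbered so that {\rm(\ref{label})} holds. The following assertions are equivalent:
\begin{itemize}
\item[{\rm(i)}] $w(\A,\one)>0$.
\item[{\rm(ii)}] There exists a condenser measure $\theta$.
\item[{\rm(iii)}] $\rc\A<\infty$.
\end{itemize}
If they fail, Problem~{\rm\ref{pr}} with $\ba=\one$ has no solution. If they hold, then $\theta$ is unique and bounded, it does not charge polar sets,
\begin{equation}\label{theta}
\|\theta\|^2=m_1(\theta)=\rc\A,\qquad q(\A):=\frac{m_2(\theta)}{m_1(\theta)}\in(0,M_\alpha],
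\end{equation}
and for every $\ba$ the following is true.
\begin{itemize}
\item[{\rm(a)}] Problem~{\rm\ref{pr}} is solvable if and only if $c(A_2)<\infty$ or $a_2\le q(\A)a_1$. For $a_2=q(\A)a_1$ the solution is $a_1\theta/\rc\A$.
\item[{\rm(b)}] Let $\{\mu_j\}$ be any minimizing sequence. If the solution $\lambda$ exists, then $\|\mu_j-\lambda\|\to0$, and $\int h\,d\mu_j^\pm\to\int h\,d\lambda^\pm$ for every bounded continuous $h$. Otherwise $\mu_j\to a_1\theta/\rc\A$ in norm.
\end{itemize}
If $A_2$ is not thin at infinity, then {\rm(i)}--{\rm(iii)} imply $q(\A)\ge1$, and each of them is equivalent to the solvability of Problem~{\rm\ref{pr}} with $\ba=\one$.
\end{theorem}

\begin{proof}
Assertions (i) and (iii) are equivalent by Lemma~\ref{sep}. If (i) fails, there is no solution for $\ba=\one$, because $0\notin\W(\A,\one)$.

Assume (ii). Then $\kappa\theta$ is admissible in (\ref{defcap}), so (iii) holds. By (\ref{key}) and (\ref{massbd}),
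\[\rc\A\le\|\theta\|^2=m_1(\theta)\le(\rc\A)^{1/2}\|\theta\|.\]
Hence equality holds throughout. Thus $\kappa\theta$ is the element of least norm in the convex class in (\ref{defcap}), and $\theta$ is unique.

Assume (iii), and let $\omega_1$ be the measure $\omega$ of Theorem~\ref{gauss} for $\Phi=0$ and $a_1=1$. Then $\theta:=\omega_1/\|\omega_1\|^2$ satisfies (\ref{cm2}) and $\|\theta\|^2=m_1(\theta)$. Since $\mathcal P(A_1)\subset\mathcal C$, we have $\langle\nu,\theta\rangle\ge1$ for all $\nu\in\mathcal P(A_1)$. So $\kappa\theta\ge1$ q.e.\ on $A_1$. Now (\ref{key}) with $\mu=\theta$ and $u=\kappa\theta$ gives $\kappa\theta=1$ $\theta^+$-a.e. This proves (ii).

By Theorem~\ref{pair}, $\theta$ does not charge polar sets. We have $\theta^-\ne0$, since otherwise $\kappa\theta>0$ on $A_2$. Lemma~\ref{ground} gives $q(\A)\le M_\alpha$, and also $q(\A)\ge1$ if $A_2$ is not thin at infinity.

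For $\Phi=0$ and arbitrary $a_1$, the measure $\omega$ of Theorem~\ref{gauss} is $a_1\omega_1=a_1\theta/\rc\A$, and $m_2(\omega)=q(\A)a_1$. That theorem now yields (a), hence the last sentence of the present theorem, and also the norm convergence in (b). Finally, if $\lambda$ exists, Theorem~\ref{fatou} gives $\lambda^\pm(O)\le\liminf\mu_j^\pm(O)$ for all open $O$. As the total masses agree, the portmanteau theorem completes the proof of (b).
\end{proof}

For $\alpha\le2$ the criterion can be made more explicit.

\begin{theorem}\label{main2}
Let $\alpha\le2$, and let $\A$ be a generalized condenser satisfying {\rm(\ref{label})}.
\begin{itemize}
\item[{\rm(a)}] A measure $\theta$ with $\theta^+$ carried by $A_1$ and $\theta^-$ by $A_2$ is the condenser measure if and only if it is bounded and, q.e., $\kappa\theta=1$ on $A_1$, $\kappa\theta=0$ on $A_2$, and $0\le\kappa\theta\le1$ on $\R$.
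\item[{\rm(b)}] For every $\ba$, Problem~{\rm\ref{pr}} is solvable if and only if {\rm(\ref{crit})} holds.
\item[{\rm(c)}] Let $\rc\A<\infty$. Then $m_2(\theta)=\int p\,d\theta^+$, and $q(\A)=1$ if and only if $p=1$ q.e.\ on $A_1$.
\item[{\rm(d)}] Suppose that $\alpha<2$, or that $A_2$ is the complement of a domain. Then Problem~{\rm\ref{pr}} with $\ba=\one$ is solvable if and only if $\rc\A<\infty$ and $A_2$ either has finite capacity or is not thin at infinity.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\theta$ be the condenser measure and $u:=\kappa\theta$. We use the contraction argument of Beurling and Deny \cite{BD}. By (P5), $\min(u^+,1)$ is admissible in (\ref{defcap}) and has norm ${}\le\|u\|$. It therefore equals $u$, which gives the stated properties.

Conversely, let $\theta$ have these properties. Its mollifications $\theta_\varepsilon$ have bounded integrable densities, so they lie in $\E$, and $\|\theta_\varepsilon\|^2=\int\kappa\theta_\varepsilon\,d\theta_\varepsilon\le|\theta|(\R)$. Hence $|\int\varphi\,d\theta|\le|\theta|(\R)^{1/2}\|\varphi\|$ for $\varphi\in C_0^\infty$, and $\theta\in\W$ by Theorem~\ref{DS}. By Theorem~\ref{pair} the q.e.\ equalities hold $|\theta|$-a.e.

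(b) By Theorem~\ref{main} and Lemma~\ref{sep}, it is enough to show that $b_1>b_2$ for any solution $\lambda$, where the $b_i$ are as in Lemma~\ref{frost}. Put $u:=\kappa\lambda$.

Suppose $b_1<b_2$, and let $\Lambda(t):=\int_0^t1_{[b_1,b_2]}(r)\,dr$. Then $\Lambda(b_1)\le0\le\Lambda(b_2)$, and these numbers are not both zero. By (P5) and Theorem~\ref{pair},
\[0\le\langle\lambda,\Lambda(u)\rangle=a_1\Lambda(b_1)-a_2\Lambda(b_2)<0,\]
which is absurd.

Suppose $b_1=b_2=b$. Then $b(a_1-a_2)=\|\lambda\|^2>0$, so $b\ne0$. Let $b>0$. For $0\le\varphi\in C_0^\infty$ the function $z:=\min(u+\varphi,b)$ equals $b$ $|\lambda|$-a.e. Hence
\[\|u\|^2=\langle\lambda,z\rangle\le\|u\|\,\|u+\varphi\|.\]
Replacing $\varphi$ by $t\varphi$ and letting $t\downarrow0$, we get $\int\varphi\,d\lambda\ge0$. This contradicts $a_2>0$. If $b<0$, the same argument applies to $-\lambda$.

(c) Put $u:=\kappa\theta$. By (a), the equality in (\ref{KK}) holds for $\omega=\theta$ and every compact $K\subset A_2$. So $\int\kappa\gamma_K\,d\theta^+\le m_2(\theta)$. By (P6) the l.s.c.\ functions $\kappa\gamma_K$ are directed upward, so the supremum of these integrals is $\int p\,d\theta^+$. Together with Lemma~\ref{ground} this gives the formula for $m_2(\theta)$, and hence the `if' part.

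If $q(\A)=1$, choose $K_j$ with $\int(1-\kappa\gamma_{K_j})\,d\theta^+\to0$, and put $z_j:=(u-\kappa\gamma_{K_j})^+$. By (P5) and Theorem~\ref{pair},
\[\|z_j\|^2\le\langle\theta-\gamma_{K_j},z_j\rangle\le\int z_j\,d\theta^+\to0.\]
Since $z_j\ge(u-p)^+$, (P3) gives $u\le p$ q.e. Thus $p=1$ q.e.\ on $A_1$.

(d) In view of Theorem~\ref{main}, we must show that $q(\A)<1$ if $\rc\A<\infty$ and $A_2$ is thin at infinity. Choose an open ball $B$ on which $u:=\kappa\theta\ge0$ is not a.e.\ zero. If $\alpha=2$, choose it inside the domain $D:=A_2^c$. Since $c(A_1)<\infty$, the set $Q:=A_1\cup A_2\cup B$ is thin at infinity. Hence
\[\gamma:=\gamma_{Q\cap\{|x|<1\}}+\sum_{k\ge0}\gamma_{Q\cap R_k}\in\mathfrak M.\]
By (P6), $\min(1,\kappa\gamma)=\kappa\tau$ for some $\tau\ge0$. This potential equals $1$ q.e.\ on $Q$. It is not a.e.\ equal to $1$ on $\R$, because the means of a potential over large balls tend to zero. Having a bounded potential, $\tau$ does not charge polar sets. By Fubini's theorem,
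\[m_1(\theta)-m_2(\theta)=\int\kappa\tau\,d\theta=\int u\,d\tau.\]
It remains to see that the last integral is positive.

Let $\alpha<2$ and $\varphi\in C_0^\infty(B)$. The function $\psi:=(-\Delta)^{\alpha/2}\varphi$ has integral zero and satisfies $\kappa\psi=\varphi$. Off $B$ it equals $-C'\int\varphi(x)|x-\cdot|^{-n-\alpha}\,dx$, where $C'>0$. From $\int\varphi\,d\tau=\int\psi\,(\kappa\tau-1)\,dy$ we see that $\tau|_B$ has the strictly positive density
\[C'\int\frac{1-\kappa\tau(y)}{|x-y|^{n+\alpha}}\,dy.\]
Hence $\int u\,d\tau>0$.

Let $\alpha=2$. Then $u$ is superharmonic, nonnegative and not identically zero in $D$, so $u>0$ in $D$. If $\tau(D)=0$, then $\kappa\tau$ is harmonic in $D$ and equal to $1$ on $B$. It then equals $1$ on $D$, hence q.e.\ on $\R$, which has been excluded. So again $\int u\,d\tau>0$.
\end{proof}

\subsection{Remarks and examples}

\begin{remark}
Under the hypotheses of \cite{FZ1} we have $q(\A)=1$ by Theorem~\ref{main}, and $\rc\A=c_g(A_1)$ by Lemma~\ref{green}. Theorems~\ref{main} and~\ref{main2}(a) then give the equivalence proved there, together with the formula $\theta=c_g(A_1)\lambda$. The separate convergence of the positive and negative parts on $\R$, obtained in \cite{FZ1} for one particular minimizing sequence, holds for all of them.
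\end{remark}

\begin{remark}
By Theorems~\ref{pair} and~\ref{fatou}, the functional $\Phi$ in Theorem~\ref{gauss} may be any sum, finite somewhere on $\W(\A,\ba)$, of terms of the following kinds:
\begin{itemize}
\item $2\int f\,d\mu^+$, with $f\ge0$ l.s.c.;
\item $2\langle\mu,f\rangle$, with $f\in H$ vanishing q.e.\ on $A_2$;
\item the term equal to $0$ if $\mu^+\le\varrho$ and to $\infty$ otherwise, $\varrho$ being a positive Radon measure on an open set containing $A_1$.
\end{itemize}
By Lemma~\ref{ground}, for $\rc\A<\infty$ and any $\alpha\in(0,n)$ the resulting problem is solvable whenever $a_2\le a_1$ and $A_2$ is not thin at infinity. Problems of this kind with $\alpha\le2$ are the subject of \cite{FZ2,Z3}. Those papers also treat bounded constraints on plates of infinite Green capacity, which we do not consider.
\end{remark}

In the examples, $\mathbf e$ is a unit vector and $\sigma$ is the normalized surface measure on the unit sphere $\mathbb S$. For $\alpha>2$ the potential $\kappa\sigma$ is continuous and strictly decreasing in $|x|$, being the Newtonian potential of the positive radial density $\kappa_{\alpha-2}\sigma$. The first example shows that Theorem~\ref{main2}(d) fails for $\alpha>2$. It exploits the gain of mass that Zorii observed for pseudo-balayage onto a sphere \cite{Z5}.

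\begin{example}\label{ex1}
Let $2<\alpha<n$, $A_1:=\overline B(0,1/2)$, and $F:=\bigcup_{j\ge1}B_j$, where $B_j:=\overline B(2^jR\mathbf e,1)$ and $R$ is large. The set $F$ is thin at infinity by (\ref{wiener}). It has infinite capacity, since the average of the normalized Lebesgue measures on $B_1,\dots,B_N$ has energy $O(1/N)$. For both choices of $A_2$ below, a test function shows that $\rc\A<\infty$.

First let $A_2:=F$. For compact $K\subset F$ the measure $\nu:=\gamma_K|_{B_j}$ satisfies $\|\nu\|^2\le\nu(B_j)$, whence $\nu(B_j)\le c(B_j)$. Thus $p=O(R^{\alpha-n})$ on $A_1$. By Lemma~\ref{ground}, $q(\A)<1$ for large $R$. Problem~\ref{pr} with $\ba=\one$ is \emph{unsolvable}.

Now let $A_2:=F\cup\Sigma$, where $\Sigma$ is $\mathbb S$ with a small open cap removed. The complement of $A_2$ is still a domain. Put $\sigma':=\sigma|_\Sigma$. As the cap shrinks, $\kappa\sigma'\to\kappa\sigma$ uniformly. So for a small cap
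\[t_1:=\min_{|x|\le1/2}\kappa\sigma'(x)>\sup_{|x|\ge1}\kappa\sigma'(x)=:t_2.\]
By (\ref{cm2}), $0\ge\int\kappa\theta\,d\sigma'\ge t_1m_1(\theta)-t_2m_2(\theta)$. Hence $q(\A)>1$, and the problem is \emph{solvable}.
\end{example}

\begin{example}\label{ex2}
Theorem~\ref{main2}(b) also fails for $\alpha>2$. Let $\A:=(\mathbb S,\mathbb S^c)$. Then $\rc\A=\infty$ by (P3). Let $\lambda$ solve Problem~\ref{pr} for the condenser $(\mathbb S,\overline B(0,1/2))$ and $\ba=(1,a_2)$. By rotational symmetry $\lambda^+=\sigma$. Let $\nu$ be the normalized Lebesgue measure on $B(0,1/2)$. For small $a_2$, the constant $b_2$ of Lemma~\ref{frost} satisfies
\[b_2\ge\int\kappa\lambda\,d\nu\ge\int\kappa\sigma\,d\nu-a_2\sup\kappa\nu>\kappa\sigma(\mathbf e/2).\]
Hence $\kappa\lambda\le\kappa\sigma<b_2$ for $|x|\ge1/2$. By Lemma~\ref{frost}, $\lambda$ solves the problem for $\A$ as well.
\end{example}

The last example shows that the weak energy cannot be replaced by the standard one for any $\alpha\in(0,n)$. For the Newtonian kernel in $\mathbb R^3$ this was shown in \cite[Example~10.1]{FZ2}.

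\begin{example}\label{ex3}
The compact sets $Q_N^\pm:=\{|x|\le1:\ \pm\sin Nx_1\ge1/2\}$ are mirror images of each other. As $N\to\infty$, their volumes have a positive limit, while $1_{Q_N^+}-1_{Q_N^-}\to0$ weakly in $L^2$. Since $\kappa$ acts compactly on $L^2$ of a ball, the positive numbers $w((Q_N^+,Q_N^-),\one)$ tend to $0$. A dilation by $r$ multiplies $w$ by $r^{\alpha-n}$. So for each $k\ge1$ there are arbitrarily small $r_k\le2^{-k-3}$ such that $B_k:=\overline B(2^{-k}\mathbf e,r_k)$ contains a similar copy $\A^k$ of some $(Q_N^+,Q_N^-)$ with $w(\A^k,\one)=4^k$.

Let $L_k\ge1$ be a bound for $2(\kappa+|\nabla\kappa|)$ on $\{|x|\ge2^{-k-2}\}$. Choose $r_k$ so that
\[L_kr_k\to0,\qquad4^kL_kr_k^{(n-\alpha)/2}\to0.\]
Put $A_1:=\bigcup_kA_1^k$ and $A_2:=\{0\}\cup\bigcup_kA_2^k$. Let $\mu_k$ solve Problem~\ref{pr} for $\A^k$ and $\one$. Then $\|\mu_k\|=2^k$, and by symmetry its constants in Lemma~\ref{frost} are $\pm4^k/2$. The series
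\[u:=\sum_k2\cdot4^{-k}\chi\Bigl(\frac{x-2^{-k}\mathbf e}{r_k}\Bigr)\kappa\mu_k\]
has terms with disjoint supports and converges in $H$ by (P4). We have $u\ge1$ q.e.\ on $A_1$ and $u\le-1$ q.e.\ on $A_2$. By Lemma~\ref{sep} and Theorem~\ref{main}, Problem~\ref{pr} for $\A$ and $\one$ has a solution $\lambda$.

Suppose $\lambda\in\E$, and put $\lambda_k:=\lambda|_{B_k}$. Then $|\lambda|(B_k)=O(c(B_k)^{1/2})=O(r_k^{(n-\alpha)/2})$. By Lemma~\ref{frost}, $\kappa\lambda$ is bounded $|\lambda|$-a.e. On $B_k$, both $\kappa(\lambda-\lambda_k)$ and its gradient are bounded by $L_k$. Hence $\|\lambda_k\|^2=O(L_k|\lambda|(B_k))=o(4^{-k})$, and
\[0<\|\lambda\|^2\le\langle\lambda,\mu_k\rangle\le2^k\|\lambda_k\|+2L_kr_k\to0,\]
a contradiction. So $\lambda\notin\E$. By Theorem~\ref{dense} and uniqueness, the standard energy has no minimizer on $\E\cap\W(\A,\one)$.
\end{example}

\section{Open questions}

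For equal charges, Theorem~\ref{main} decides the solvability of Problem~\ref{pr} in all cases. For unequal charges one case remains, namely $\alpha>2$ and $\rc\A=\infty$. Example~\ref{ex2} shows that solutions may then exist, and we have no criterion for this.

Also, Definition~\ref{def-cm} requires $\theta$ to have finite weak energy. For $\alpha\le2$, Theorem~\ref{main2}(a) characterizes the condenser measure without this requirement. For $\alpha>2$ we do not know whether a bounded measure that does not charge polar sets and satisfies (\ref{cm1}) and (\ref{cm2}) must belong to $\W$.

\end{document}
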